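\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Meandering invariant curves of infinite order\\ for analytic nontwist maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Essential invariant curves of an area-preserving twist map are Lipschitz graphs. When the twist changes sign, Sim\'o showed that there can be invariant curves which fold back over themselves, called meanders. Li and Xiao recently asked whether the folding can be iterated, and suggested that this could lead to fractal meanders of infinite order.

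We prove that such curves exist in the real-analytic category. Consider any analytic one-parameter family of exact symplectic maps close to a nondegenerate integrable nontwist family. After composition with a vertical shear, arbitrarily small on a fixed complex strip, some map of the family has an invariant Jordan curve on which it is conjugate to an irrational rotation. Every subarc of this curve has infinite length, and no subarc is a graph in any smooth system of coordinates.
\end{abstract}

\section{Introduction}

A classical theorem of Birkhoff states that every essential invariant curve of an area-preserving twist map of the cylinder is the graph of a Lipschitz function; see \cite{Herman83}. No regularity of the curve is assumed. Thus the twist condition alone excludes complicated geometry, even though an invariant curve of a smooth twist map may fail to be differentiable \cite{Wang}.

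This paper concerns the simplest way in which the twist condition can fail. The unperturbed map is integrable, and its frequency has a nondegenerate extremum on one circle, called the \emph{shearless} circle. Such \emph{nontwist maps} arise in plasma physics and in fluid transport, and have been studied since the work of Howard and Hohs \cite{HH} and of del-Castillo-Negrete, Greene and Morrison \cite{dCGM}. The persistence of shearless circles with Diophantine frequency was proved in \cite{DL}; see also \cite{GHL}.

When the extremal frequency is close to a rational number, two chains of islands reconnect. Sim\'o \cite{Simo} proved that between them there are invariant curves which are not graphs over the angle. These \emph{meanders} are analytic, so they become graphs after a change of coordinates. The frequency has a new extremum among them, so the same phenomenon may occur again in the new coordinates, and Sim\'o displayed meanders of higher order in examples. In their account of his construction, Li and Xiao \cite{LX} state as an open problem the existence of higher-order meanders for a large class of nontwist maps. They add that an iteration may yield meanders of infinite order, with a fractal structure.

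Wild invariant continua are known for $C^\infty$ area-preserving maps \cite{Handel}. They are usually obtained by the method of Anosov and Katok \cite{AK}, which Berger \cite{Berger} has developed in the analytic category. That method starts from rigid rotations. For analytic perturbations of a nontwist map, one is led to three questions.
\begin{enumerate}
\item Can the folding be repeated infinitely often for a single map, analytic on a prescribed strip?
\item Can the limit still be a Jordan curve?
\item Can it be non-rectifiable, so that no change of coordinates restores Birkhoff's conclusion?
\end{enumerate}

We answer all three affirmatively in Theorem \ref{thm:main}. The examples lie arbitrarily close to every nearly integrable nontwist family, and only a potential depending on the angle is added.

The difficulty is analyticity. To create a fold of known shape at a resonance $p/q$, the added potential must dominate the resonant terms that are already present. These have size about $e^{-2\pi q\rho}$, where $\rho$ is the width of analyticity of the current curve, and $\rho$ tends rapidly to $0$ along the construction. The potential, however, must be small on a strip of fixed width. We show that, however small $\rho$ is, the complexification of the curve leaves this fixed strip. A potential with a pole at a point of the complex curve outside the strip then has the required effect, and the next meander inherits the same property.

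The local model for one fold is the one used by Sim\'o, and the normal form at a resonance is a version of Neishtadt's averaging \cite{Neishtadt}. Reading exponentially small Fourier coefficients from poles goes back to Darboux, and is standard in the study of the splitting of separatrices \cite{GL}. The step that closes the induction is Proposition \ref{prop:model}(d). The proof is self-contained and does not use a KAM theorem.

\section{Preliminaries}

\subsection{Nontwist families}

Let $\T=\R/\Z$ and $A_\rho=\{\theta\in\C/\Z:|\im\theta|<\rho\}$. We write $D(z,t)$ for the open disc of center $z$ and radius $t$, and $|V|_\sigma=\sup_{A_\sigma}|V|$. A holomorphic map is \emph{real holomorphic} if it is real at real points. All maps of the cylinder are homotopic to the identity. Such a map $f$ is \emph{exact symplectic} if $f^*(y\,dx)-y\,dx$ is exact. This property is preserved by conjugacies with constant Jacobian. We set $X_H=(\partial_yH,-\partial_xH)$ and denote by $\phi_H$ the time-one map of $X_H$.

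\begin{definition}
An \emph{integrable nontwist family} is a family
\[
N_a(x,y)=(x+\omega(y,a),\,y),
\]
where $\omega$ is real holomorphic on $D(0,1)^2$ and satisfies
\[
\partial_y\omega(0,a)\equiv0,\qquad \partial_y^2\omega(0,0)\neq0,\qquad \partial_a\omega(0,0)\neq0 .
\]
\end{definition}

To a periodic potential $V$ we associate the shear
\[
\Sigma_V(x,y)=(x,\,y+V'(x)).
\]
It is the time-one map of the Hamiltonian $-V$, and $\Sigma_{V+W}=\Sigma_V\circ\Sigma_W$.

\subsection{Meandering curves}

A smooth meander, of any order, is locally a graph in suitable coordinates. We express the presence of folds at all scales by the opposite property.

\begin{definition}\label{def:meander}
An essential Jordan curve $\Gamma\subset\T\times\R$ is a \emph{meander of infinite order} if, for every compact subarc of $\Gamma$ and every $C^2$ function $\psi$ without critical points near this subarc, $\psi$ is not monotone along the subarc.
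\end{definition}

Subarcs and intervals are never reduced to a point. We denote by $\Var_I$ the total variation on an interval $I$.

\section{Main results}

\begin{theorem}\label{thm:main}
Let $N_a$ be an integrable nontwist family and let $0<\sigma<\sigma'$. There is $\varepsilon_0>0$ with the following property. Let $T_a$ be a family of exact symplectic maps, real holomorphic in $(x,y,a)\in A_{\sigma'}\times D(0,1)^2$, with $|T_a-N_a|\le\varepsilon_0$ on this domain.

Then, for every $\varepsilon>0$, there are a real parameter $a$, a real holomorphic potential $V$ on $A_\sigma$ with $|V|_\sigma<\varepsilon$, an irrational number $\alpha$, and a continuous injective essential loop $\gamma:\T\to\T\times\R$ such that:
\begin{enumerate}[(i)]
\item $T_a\circ\Sigma_V(\gamma(\theta))=\gamma(\theta+\alpha)$ for all $\theta\in\T$;
\item $\Var_I(\psi\circ\gamma)=+\infty$ for every compact interval $I$ and every $C^2$ function $\psi$ without critical points near $\gamma(I)$.
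\end{enumerate}
In particular, $\gamma(\T)$ is an invariant meander of infinite order, and all its subarcs have infinite length.
\end{theorem}

The curve $\gamma$ is a uniform limit of analytic curves $\gamma_n$. The curve $\gamma_{n+1}$ is a meander around $\gamma_n$, created at a resonance $p_n/q_n$.

Taking $T_a=N_a\circ\Sigma_{V_0}$, we remain in the class of the standard nontwist map of \cite{dCGM}, which corresponds to a sinusoidal $V_0$.

\begin{corollary}
Let $0<\sigma<\sigma'$. If $V_0$ is real holomorphic and $|V_0|_{\sigma'}$ is small enough, then $V_0$ is a limit, for the norm $|\cdot|_\sigma$, of real holomorphic potentials $W$ such that the map
\[
y_1=y+W'(x),\qquad x_1=x+\beta(1-y_1^2)
\]
has, for some $\beta>0$, an invariant meander of infinite order with irrational rotation number.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with $\omega(y,a)=(1+a)(1-y^2)$, and set $W=V_0+V$.
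\end{proof}

\begin{remark}
The potential is constructed and the number $\alpha$ is Liouville. We do not prove that such curves occur for the purely sinusoidal potential. Nor does the theorem address Mather's question on non-differentiable invariant graphs of analytic twist maps, discussed in \cite{Wang}.
\end{remark}

\section{Proof of the main result}

We fix $\sigma$ and the family $T_a$, and write $T_{a,V}=T_a\circ\Sigma_V$. Theorem \ref{thm:main} will follow from two iterative steps, Propositions \ref{prop:refine} and \ref{prop:step}.

\subsection{Sketch of the proof}

At each stage we have coordinates $(\theta,r)$ in which $T_{a,V}$ is very close to an integrable nontwist family. A single number $Q$ controls all their constants. We also know that the complexified curve $\{r=0\}$ covers, exactly once, a small disc $D$ of the $x$-cylinder lying outside $\overline{A_\sigma}$.

We move $a$ so that the extremal frequency becomes $p/q$, where $q$ is a large power of $Q$. We then add a potential with a pole at the center of $D$. After averaging, this pole produces the dominant resonant term. After rescaling, the map is close to the composition of the rotation by $p/q$ with a very short flow of the \emph{cubic pendulum}
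\begin{equation}\label{eq:model}
\mathcal M(\vartheta,S,\mu)=\tfrac13S^3-\mu S+\cos\vartheta .
\end{equation}
For a suitable $\mu$, the level $\{\mathcal M=0\}$ is shearless, and its folds more than double the variation of $\vartheta$. In complex time this orbit climbs almost to the height of the pole. It therefore covers a smaller disc $D_+\subset D$, and we show that it does so exactly once. Time and energy along the orbit provide the next coordinates.

\subsection{Notations}

The letter $C$ denotes positive absolute constants, which may change from line to line. We use three further absolute constants $M$, $B$ and $K=10MB$. In each step, $q$ is a prime number and $u$ is a small number with
\[
Q^M\le q\le2Q^M,\qquad u=q^{-B}.
\]
The exponents $C$ in the bounds $Q^C$ and $q^C$ below do not depend on $M$ or $B$. We choose $M$ and $B$ so large that, for the finitely many such exponents,
\begin{equation}\label{eq:constants}
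Q^C\le q^{1/10},\qquad uq^C\le q^{-10}.
\end{equation}
Note that $Q^{-K}\le u^5$. Finally, $Q$ is always larger than an absolute constant $Q_*$, which is chosen last.

\begin{definition}\label{def:chart}
A \emph{$Q$-chart} for a potential $V$ and a real parameter $\bar a$ consists of a number $\rho\in(1/Q,Q]$ and of real holomorphic maps $\Phi_a(\theta,r)$, $F_a(\theta,r)$, $\Omega(r,a)$, defined for
\[
(\theta,r,a)\in A_\rho\times D(0,1/Q)\times D(\bar a,1/Q),
\]
with the following properties. We denote by $x(\theta,r,a)$ the first component of $\Phi_a$.
\begin{enumerate}[(C1)]
\item We have $|\Phi_a(\theta,r)-(\theta,0)|\le Q$ and $|\Omega|\le Q$. The Jacobian $j(a)$ of $\Phi_a$ does not depend on $(\theta,r)$, and $|j|\ge1/Q$. For real $a,\theta,\theta'$,
\[
\dist(\Phi_a(\theta,0),\Phi_a(\theta',0))\ge\dist(\theta,\theta')/Q.
\]
\item The map $F_a$ is exact symplectic and $|F_a(\theta,r)-(\theta+\Omega(r,a),r)|\le Q^{-K}$. At real points with $|r|<1/(2Q)$, we have $T_{a,V}\circ\Phi_a=\Phi_a\circ F_a$.
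\item For all $a$, we have $\partial_r\Omega(0,a)=0$, $|\partial_r^2\Omega(0,a)|\ge1/Q$ and $|\partial_a\Omega(0,a)|\ge1/Q$.
\item There is a disc $D\subset\C/\Z$ of radius $1/Q$, disjoint from $\overline{A_\sigma}$, such that for all real $a$ every point of $D$ has exactly one preimage in $A_\rho$ under $x(\cdot,0,a)$, counted with multiplicity. This preimage lies in $A_{\rho-1/Q}$.
\end{enumerate}
The \emph{curve} of the chart is $\gamma=\Phi_{\bar a}(\cdot,0)|_\T$, and its \emph{frequency} is $\alpha=\Omega(0,\bar a)$.
\end{definition}

The conjugacy in (C2) is only required at real points, so the poles of $V$ impose no condition on $\Phi_a$.

By Cauchy's estimates, the derivatives of order at most three of $\Phi$ and $\Omega$ are bounded by $Q^C$ on the domain shrunk by $1/(2Q)$ in each variable. Moreover, for real $a$ in this smaller domain,
\begin{equation}\label{eq:bilip}
\dist(\Phi_a(z),\Phi_a(z'))\ge Q^{-C}\dist(z,z'),\qquad z,z'\in\T\times[-2u,2u].
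\end{equation}
Indeed, when $\dist(z,z')$ is less than a suitable negative power of $Q$, this follows from the lower bound on the Jacobian. Otherwise it follows from the last inequality in (C1).

\subsection{Proof of Theorem \ref{thm:main}}

The first step improves a chart without changing the potential. The second one creates a fold. Both are proved in Section \ref{sec:steps}. Objects attached to the new chart carry the index $+$.

\begin{proposition}\label{prop:refine}
If $(V,\bar a)$ has a $Q$-chart, then some pair $(V,\bar a_+)$ has a $Q_+$-chart with $Q_+\ge Q^2$ and $|\bar a_+-\bar a|+\sup|\gamma_+-\gamma|\le1/Q$.
\end{proposition}

\begin{proposition}\label{prop:step}
Suppose that $(V,\bar a)$ has a $Q$-chart, and let $q\in[Q^M,2Q^M]$ be prime. Then some pair $(V_+,\bar a_+)$ has a $Q_+$-chart, with $Q_+=e^{q^2}$, such that:
\begin{enumerate}[(i)]
\item $|V_+-V|_\sigma+|\bar a_+-\bar a|+|\alpha_+-\alpha|+\sup|\gamma_+-\gamma|\le q^{-1/2}$;
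\item $|\alpha_+-p/q|\le e^{-\sqrt q}$ for an integer $p$ not divisible by $q$;
\item for every $C^2$ function $\psi$ on $\T\times\R$ and every interval $I$ of length at most $1$,
\[
\Var_I(\psi\circ\gamma_+)\ge2\Var_I(\psi\circ\gamma)-\|\psi\|_{C^2}\,q^{-1/2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\noindent{\it\underline{Sequence of charts.}}
Take $\rho=\sigma'$, $\Phi_a=\id$, $F_a=T_a$, $\Omega=\omega$, and let $D$ be centered at $i(\sigma+\sigma')/2$. Fix a large $Q\ge Q_*$, depending on $\omega,\sigma,\sigma'$, and set $\varepsilon_0=Q^{-K}$. These data form a $Q$-chart for $V=0$ and $\bar a=0$.

Applying Proposition \ref{prop:refine} finitely many times, we obtain a $Q_0$-chart for $V_0=0$ and some parameter $a_0$, with $Q_0$ as large as we wish. We then apply Proposition \ref{prop:step} indefinitely. This gives $Q_n$-charts for pairs $(V_n,a_n)$, with curves $\gamma_n$, frequencies $\alpha_n$ and resonances $p_n/q_n$.

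By (i), these sequences converge to limits $V,a,\gamma,\alpha$, with an error at most $2q_n^{-1/2}$ at stage $n$. For $Q_0$ large, $|V|_\sigma<\min(\varepsilon,\sigma/4)$. We also have $|a|<1/2$ and $|\gamma(\theta)-(\theta,0)|<1/2$, so $T_{a,V}$ is defined near $\gamma(\T)$.

\medskip\noindent{\it\underline{The limit is an invariant Jordan curve.}}
By (C2),
\[
T_{a_n,V_n}(\gamma_n(\theta))=\gamma_n(\theta+\alpha_n)+O(Q_n^{C-K}).
\]
Passing to the limit gives assertion (i) of the theorem. By (C1),
\[
\dist(\gamma(\theta),\gamma(\theta'))\ge\dist(\theta,\theta')/Q_n-4q_n^{-1/2}.
\]
For $\theta\ne\theta'$ the right side is positive when $n$ is large. Hence $\gamma$ is injective. Finally $|\alpha-p_n/q_n|\le2e^{-\sqrt{q_n}}$, where the fractions are reduced and $q_n\to\infty$. Thus $\alpha$ is irrational.

\medskip\noindent{\it\underline{Infinite variation.}}
We may assume that $I$ has length at most $1$. Let $\psi$ have finite $C^2$ norm on $\T\times\R$, and suppose first that $\psi\circ\gamma$ is not constant on $I$. Then the numbers $v_n=\Var_I(\psi\circ\gamma_n)$ are bounded away from $0$ for large $n$. Since $v_{n+1}\ge2v_n-o(1)$, they tend to infinity.

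Divide $I$ into $m=\lceil q_n^{1/4}\rceil$ equal intervals. The second derivative of $\psi\circ\gamma_n$ is $O(q_n^{1/10})$. Hence the absolute values of its increments on these intervals have sum at least $v_n-O(q_n^{1/10}/m)$. Replacing $\gamma_n$ by $\gamma$ changes this sum by $O(mq_n^{-1/2})$. Therefore $\Var_I(\psi\circ\gamma)\ge v_n-o(1)$, and this variation is infinite.

Since $\gamma$ is injective, on each interval the preceding argument applies to one of the functions $\cos2\pi x$, $\sin2\pi x$, $\sin y$. So every subarc of $\gamma$ has infinite length. Now let $\psi$ have no critical point near $\gamma(I)$, and extend it with a cutoff. If $\psi\circ\gamma$ were constant on $I$, a short subarc of $\gamma$ would run injectively along a $C^2$ curve, and would have finite length. Thus $\psi\circ\gamma$ is not constant, and assertion (ii) follows.
\end{proof}

\section{Iterative steps -- Proof of Propositions \ref{prop:refine} and \ref{prop:step}}\label{sec:steps}

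We rely on two statements. The first is an averaging lemma, proved in Appendix \ref{app:averaging}. For $p$ prime to $q$, put $R(\theta,s)=(\theta+p/q,s)$ and $[P]=\frac1q\sum_{k=0}^{q-1}P\circ R^k$.

\begin{lemma}\label{lem:averaging}
There is an absolute constant $C_0$ such that the following holds for large $q$. Let $2/q\le\varrho\le q$. Let $f$ be real holomorphic and exact symplectic on $A_\varrho\times D(0,2)$, and let $P$ be holomorphic there. Assume that
\[
|f-\id|\le\delta\le q^{-C_0},\qquad |f-\id-X_P|\le\delta'.
\]
Then there are exact symplectic maps $\Psi,\widehat F$ and a function $H$, $1/q$-periodic in $\theta$, all real holomorphic, such that on $A_{\varrho-1/q}\times D(0,1)$
\[
R\circ f\circ\Psi=\Psi\circ\widehat F,\qquad |\widehat F-R\circ\phi_H|\le e^{-q^3},
\]
\[
|\Psi-\id|+|D\Psi-I|\le q^C\delta,\qquad |X_H-X_{[P]}|\le q^C(\delta'+\delta^2).
\]
If $f$ depends real holomorphically on a parameter, so do $\Psi$, $\widehat F$ and $H$.
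\end{lemma}

The second statement, proved in Section \ref{sec:model}, describes perturbations of the cubic pendulum \eqref{eq:model} on the large domain
\[
\mathcal W_\ell=\{|\im\vartheta|<\ell+2,\ |S|<10e^{\ell/3},\ |\mu|<2\}.
\]

\begin{proposition}\label{prop:model}
There are absolute constants $\mu_0\in(0,3/2)$ and $\kappa,\ell_0>0$ with the following property. Let $\ell\ge\ell_0$, and let $\HH$ be real holomorphic on $\mathcal W_\ell$ and $2\pi$-periodic in $\vartheta$, with
\begin{equation}\label{eq:relative}
|\HH-\mathcal M|\le\kappa\,(1+|S|^3+e^{|\im\vartheta|}).
\end{equation}
Then there are numbers $E_0\in\R$, $h\in[1/C,C\ell]$, $d\in[e^{-C\ell},e^{-3\ell}]$, and a real holomorphic family $Z(t,E,\mu)=(\vartheta,S)$ of orbits of $\HH(\cdot,\cdot,\mu)$ of energy $E$, with $\vartheta=0$ at $t=0$, defined for
\[
|\im t|<h+d,\qquad|\re t|<e^\ell,\qquad|E-E_0|<d,\qquad|\mu-\mu_0|<d,
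\]
such that the following assertions hold.
\begin{enumerate}[(a)]
\item On this domain, $|\im\vartheta|<\ell+1$ and $|S|<4e^{\ell/3}$.
\item We have $Z(t+\Pi)=Z(t)+(2\pi,0)$, where $\Pi(E,\mu)$ is real holomorphic and positive at real points. The moduli of $\Pi$, $\partial_E^2\Pi$ and $\partial_\mu\Pi$ lie in $[1/C,C]$. There is a real holomorphic function $E_*(\mu)$ with $E_*(\mu_0)=E_0$, $|E_*'|\le C$ and $\partial_E\Pi(E_*(\mu),\mu)=0$.
\item At real points, $|Z(t)-Z(t')|\ge|t-t'|/C$ and $|\vartheta(t)-2\pi t/\Pi|\le C$. Moreover there are times $0=t_0<\dots<t_5=\Pi$ with $\sum_i|\vartheta(t_{i+1})-\vartheta(t_i)|\ge4\pi$.
\item Extend the orbit with $(E,\mu)=(E_0,\mu_0)$ to the whole strip $|\im t|<h$ by (b). There is a disc $\Delta\subset\{|\im\vartheta-\ell|<1\}$ of radius $1/100$, every point of which has exactly one preimage under $t\mapsto\vartheta(t)$ in this strip, counted with multiplicity. This preimage satisfies $|\im t|<h-d$.
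\end{enumerate}
\end{proposition}

\subsection{Localization at a resonance}\label{sec:local}

Consider a $Q$-chart and a prime $q\in[Q^M,2Q^M]$. Choose $p$, not divisible by $q$, with $|\alpha-p/q|\le2/q$. By (C3) there is a real $a_*$ with
\[
\Omega(0,a_*)=p/q,\qquad|a_*-\bar a|\le2Q/q .
\]
We set
\[
\xi(\theta)=x(\theta,0,a_*),\qquad r=us,\qquad a=a_*+u^2b,
\]
where $|s|<3$ and $|b|<1$. In the variables $(\theta,s)$, properties (C2) and (C3) give
\begin{equation}\label{eq:scaled}
R^{-1}\circ F_a=\id+u^2X_{P_0}+O(u^3Q^C),\qquad P_0=c_1bs+\tfrac13c_2s^3 .
\end{equation}
Here $c_1=\partial_a\Omega(0,a_*)$ and $c_2=\frac12\partial_r^2\Omega(0,a_*)$ are real, with moduli in $[Q^{-C},Q^C]$. We denote by $\widetilde\Phi_a(\theta,s)=\Phi_a(\theta,us)$ the rescaled chart map.

\subsection{Proof of Proposition \ref{prop:refine}}

Apply Lemma \ref{lem:averaging} to \eqref{eq:scaled} with $\varrho=\rho$. Let $\overline H(s,b)$ be the mean of $H$ in $\theta$. Since $H$ is $1/q$-periodic, $|X_H-X_{\overline H}|\le e^{-2q/Q}$ on $A_{\rho-1/(2Q)}\times D(0,1)$. Put $\rho_+=\rho-2/(3Q)$. On $A_{\rho_+}\times D(0,1/2)$, the map $\widehat F$ is then within $e^{-q/Q}$ of $(\theta+\widehat\Omega,s)$, where
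\[
\widehat\Omega=p/q+\partial_s\overline H=p/q+u^2\big(c_1b+c_2s^2+O(uq^C)\big).
\]
This function of $s$ has a nondegenerate critical point $s_*(b)=O(uq^C)$, which is real holomorphic in $b$. Take $s-s_*(b)$ as the new variable $r$, and set
\[
\Phi_{+,a}=\widetilde\Phi_a\circ\Psi,\qquad F_{+,a}=\widehat F,\qquad\Omega_+=\widehat\Omega,\qquad\bar a_+=a_*,\qquad Q_+=u^{-3}.
\]

The new Jacobian is $uj(a)$, and (C1) follows from \eqref{eq:bilip}. Property (C2) holds because $e^{-q/Q}\le Q_+^{-K}$ for large $Q$. The two nonzero derivatives in (C3) equal $2u^2c_2$ and $c_1$ up to factors close to $1$. The function $x_+(\cdot,0,a)$ differs from $\xi$ by $O(uq^C)$, so Lemma \ref{lem:rouche} gives (C4). Finally $|\bar a_+-\bar a|+\sup|\gamma_+-\gamma|\le Q^C/q\le1/Q$. \qed

\subsection{Proof of Proposition \ref{prop:step}}

We keep the notations of Subsection \ref{sec:local}.

\medskip\noindent{\it\underline{The new potential.}}
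Let $\zeta$ be the center of $D$, and let $\theta_*$ be its preimage under $\xi$. Replacing $D$ by its complex conjugate if necessary, we assume that $\rho_1=\im\theta_*$ is positive. The map $\xi$ is real on $\T$, its derivative is at most $Q^C$, and $|\im\zeta|\ge1/Q$. Hence
\[
Q^{-C}\le\rho_1<\rho-1/Q,\qquad\xi(D(\theta_*,Q^{-C}))\subset D(\zeta,1/(4Q)).
\]
By (C4), $\xi$ has a holomorphic inverse on $D$, whose imaginary part is bounded by $Q$. The derivative of this inverse is therefore at most $Q^C$ on $D(\zeta,1/(2Q))$. Since points of $D$ have no other preimage, we obtain
\begin{equation}\label{eq:away}
|\xi'(\theta_*)|\ge Q^{-C},\qquad\dist(\xi(\theta),\zeta)\ge Q^{-C}\min(1,\dist(\theta,\theta_*))\quad\text{on }A_\rho .
\end{equation}

Define
\[
G(x)=\cot\pi(x-\zeta)+\cot\pi(x-\bar\zeta),\qquad V_+=V+u^3G .
\]
The function $G$ is real holomorphic on $A_\sigma$, and $|G|_\sigma\le CQ$. The only poles of $g=G\circ\xi$ in $A_\rho$ are $\theta_*$ and $\bar\theta_*$, and they are simple. Put
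\[
L=2\pi q\rho_1,\qquad\ell=L-\sqrt q,\qquad\text{so that}\quad q^{4/5}\le\ell\le L\le q^{6/5}.
\]
Moving the contour of integration to $\im\theta=\rho_1+1/(2Q)$ and using \eqref{eq:away}, we find
\begin{equation}\label{eq:residue}
\int_\T g(\theta)e^{2\pi iq\theta}d\theta=\frac{2i\,e^{2\pi iq\theta_*}}{\xi'(\theta_*)}+O(Q^Ce^{-L-\pi q/Q}).
\end{equation}
The modulus of this integral thus lies in $[Q^{-C}e^{-L},Q^Ce^{-L}]$.

\medskip\noindent{\it\underline{Averaging.}}
We have $T_{a,V_+}=T_{a,V}\circ\Sigma_{u^3G}$. In the variables $(\theta,s)$, the shear $\Sigma_{u^3G}$ is the time-one map of
\[
-u^2\,G(x(\theta,us,a))/j(a).
\]
By \eqref{eq:away}, this function is holomorphic for $\theta\in A_{\rho_1-1/q}$, where it equals $-u^2g(\theta)/j(a_*)+O(u^3q^C)$. Compose its time-one map with \eqref{eq:scaled}. We see that $T_{a,V_+}\circ\widetilde\Phi_a=\widetilde\Phi_a\circ R\circ f$ at real points, where $f$ is real holomorphic and exact symplectic on $A_{\rho_1-2/q}\times D(0,2)$, and
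\[
f=\id+u^2X_P+O(u^3q^C),\qquad P=P_0-g/j(a_*).
\]

Let $\Psi,\widehat F,H$ be given by Lemma \ref{lem:averaging}. After adding a function of $b$ to $H$, we have $u^{-2}H=[P]+O(uq^C)$ on $A_{\rho_1-3/q}\times D(0,1)$. Write
\[
u^{-2}H=\sum_{k\in\Z}H_k(s,b)e^{-2\pi ikq\theta}.
\]
The error $O(uq^C)$ contributes only $O(uq^Ce^{-L})$ to $H_1$. By \eqref{eq:residue} and \eqref{eq:constants},
\begin{equation}\label{eq:harmonics}
\begin{gathered}
H_0=P_0+\mathrm{const}+O(uq^C),\qquad Q^{-C}e^{-L}\le|H_1|\le Q^Ce^{-L},\\
|H_k|\le q^Ce^{-|k|(L-6\pi)} .
\end{gathered}
\end{equation}

\medskip\noindent{\it\underline{Reduction to the cubic pendulum.}}
By the first estimate in \eqref{eq:harmonics} and the inverse function theorem, there is a real point $(s_0,b_0)=O(uq^C)$ at which $\partial_sH_0=\partial_s^2H_0=0$. At this point put $c=\frac12\partial_s^3H_0$ and $c'=\partial_s\partial_bH_0$. Both numbers are real, with moduli in $[Q^{-C},Q^C]$. Define $\lambda>0$ and $\theta_0\in[0,1/q)$ by
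\[
H_1(s_0,b_0)e^{-2\pi iq\theta_0}=\tfrac12c\lambda^3 .
\]
Then $Q^{-C}e^{-L/3}\le\lambda\le Q^Ce^{-L/3}$. Make the substitution
\begin{equation}\label{eq:affine}
\theta=\theta_0+\frac{\vartheta}{2\pi q},\qquad s=s_0+\lambda S,\qquad b=b_0-\frac c{c'}\lambda^2\mu,
\end{equation}
and set $\HH=(u^{-2}H-H_0(s_0,b))/(c\lambda^3)$.

On $\mathcal W_\ell$ we have $\lambda(1+|S|)\le Q^Ce^{-\sqrt q/3}$, so $\HH$ is defined there. Use Taylor's formula for $H_0$ and $H_{\pm1}$, and the last estimate in \eqref{eq:harmonics} for $|k|\ge2$. This gives
\begin{align*}
|\HH-\mathcal M|&\le q^C\Big(\lambda(1+|S|)^4+\lambda(1+|S|)e^{|\im\vartheta|}+e^{-L+2|\im\vartheta|}\Big)\\
&\le e^{-\sqrt q/4}\big(1+|S|^3+e^{|\im\vartheta|}\big).
\end{align*}
Hence Proposition \ref{prop:model} applies. In the variables $(\vartheta,S)$, where $\vartheta$ is taken modulo $2\pi q$, the map $R$ is the translation by $(2\pi p,0)$. The map $\phi_H$ is the time-$\tau$ map of $\HH$, with
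\[
\tau=2\pi q\,u^2c\lambda^2,\qquad e^{-L}\le|\tau|\le e^{-L/2}.
\]
The parameter $a$ is an affine function of $\mu$, with $e^{-L}\le|da/d\mu|\le1$. Let $\bar a_+$ be its value at $\mu_0$. In what follows, every bound of the form $e^{CL}$ is smaller than $Q_+=e^{q^2}$.

\medskip\noindent{\it\underline{The new chart.}}
Introduce action and angle variables by
\[
J=\int_{E_*(\mu)}^E\Pi(E',\mu)\,dE',\qquad t=q\,\Pi(E,\mu)\,\varphi,
\]
and put $\rho_+=h/(q\Pi(E_0,\mu_0))$. Let $\Lambda_a(\varphi,J)$ be the point $(\theta,s)$ that corresponds to $Z(t,E,\mu)$ under \eqref{eq:affine}. By Proposition \ref{prop:model}(b), the map $\Lambda_a$ commutes with the translation by $(1,0)$. It is holomorphic for
\[
|\im\varphi|<\rho_++d^2,\qquad|J|<d^2,\qquad|\mu-\mu_0|<d^2 .
\]
Its first and second derivatives in $(\varphi,J,\mu)$ are at most $e^{CL}$ when $d^2$ is replaced by $d^2/2$. Its Jacobian is the constant $\lambda/(2\pi)$, because $d\vartheta\wedge dS=dt\wedge dE=q\,d\varphi\wedge dJ$. Moreover,
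\[
R\circ\phi_H\circ\Lambda_a(\varphi,J)=\Lambda_a(\varphi+\Omega_+,J),\qquad\Omega_+(J,a)=\frac pq+\frac{\tau}{q\,\Pi(E,\mu)} .
\]

We restrict to $A_{\rho_+}\times D(0,1/Q_+)\times D(\bar a_+,1/Q_+)$, where $|\im\Omega_+|\le e^{CL}/Q_+$, and define
\[
\Phi_{+,a}=\widetilde\Phi_a\circ\Psi\circ\Lambda_a .
\]
The map $\Lambda_a$ has local inverses on balls of radius $e^{-CL}$, with derivatives at most $e^{CL}$. Hence the equation $\Lambda_a\circ F_{+,a}=\widehat F\circ\Lambda_a$ defines a real holomorphic exact symplectic map with
\[
|F_{+,a}-(\varphi+\Omega_+,J)|\le e^{CL-q^3}\le Q_+^{-K}.
\]
This proves (C2). The Jacobian of $\Phi_{+,a}$ is $u\lambda j(a)/(2\pi)$, and the last inequality in (C1) follows from Proposition \ref{prop:model}(c), Lemma \ref{lem:averaging} and \eqref{eq:bilip}. Property (C3) follows from Proposition \ref{prop:model}(b) and the lower bound on $|\tau|$.

Denote by $\Theta(\varphi)$ the first component of $\Lambda_{\bar a_+}(\varphi,0)$. For $\varphi\in A_{\rho_+}$ and $|a-\bar a_+|<1/Q_+$, the construction gives
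\begin{equation}\label{eq:shadow}
\Phi_{+,a}(\varphi,0)=\Phi_{a_*}(\Theta(\varphi),0)+O(uq^C).
\end{equation}

\medskip\noindent{\it\underline{The new disc.}}
Let $\Delta$ be as in Proposition \ref{prop:model}(d). Since $\ell=2\pi q\rho_1-\sqrt q$, we can choose $k\in\Z$ so that the disc
\[
\Delta'=\theta_0+\frac{\Delta+2\pi k}{2\pi q}
\]
lies within distance $q^{-1/2}$ of $\theta_*$. By assertions (b) and (d) of that proposition, every point of $\Delta'$ has exactly one preimage under $\Theta$ in $A_{\rho_+}$. This preimage is simple, and is at distance at least $e^{-CL}$ from the boundary.

Next, $\xi$ maps $\Delta'$ conformally into $D(\zeta,1/(4Q))$. By the bound on the derivative of its inverse, $\xi(\Delta')$ contains a disc $D'$ of radius $Q^{-C}/q$. A point of $D'$ has no other preimage under $\xi$ in $A_\rho$. It therefore has exactly one preimage under $\xi\circ\Theta$ in $A_{\rho_+}$, and this preimage is simple. By \eqref{eq:constants}, the error in \eqref{eq:shadow} is much smaller than the radius of $D'$. Lemma \ref{lem:rouche} now gives (C4) for the disc $D_+\subset D$ of radius $1/Q_+$ concentric with $D'$.

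\medskip\noindent{\it\underline{Estimates on the new curve.}}
By Proposition \ref{prop:model}(c), $\Theta(\varphi)=\varphi+O(1/q)$ on $\T$. Together with \eqref{eq:shadow} this gives $\sup|\gamma_+-\gamma|\le Q^C/q$. The rest of assertions (i) and (ii) follows from the formulas for $V_+$, $\bar a_+$ and $\Omega_+$.

For (iii), normalize $\|\psi\|_{C^2}=1$, and set $w=\psi\circ\gamma$ and $w_*=\psi\circ\Phi_{a_*}(\cdot,0)$. Their first two derivatives are at most $Q^C$, and $|w_*'-w'|\le Q^C/q$. By Proposition \ref{prop:model}(c), each interval $[k/q,(k+1)/q]$ splits into five pieces, on which the absolute values of the increments of $\Theta$ have sum at least $2/q$. By \eqref{eq:shadow}, the variation of $\psi\circ\gamma_+$ on this interval is at least
\[
\frac2q\,|w'(k/q)|-\frac{Q^C}{q^2}.
\]
Summing over the intervals contained in $I$, we obtain
\[
\Var_I(\psi\circ\gamma_+)\ge2\int_I|w'|-Q^C/q .
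\]
This proves (iii). \qed

\section{The cubic pendulum -- Proof of Proposition \ref{prop:model}}\label{sec:model}

\subsection{Real orbits}

Let $U(S)=S^3/3-\mu S$. For $0<\mu<\mu_c=(3/2)^{2/3}$, its critical values are $\pm m$, where $m=\frac23\mu^{3/2}<1$. The critical values of $\mathcal M$, in the complex domain as well, are $\pm1\pm m$.

For $|E|<1-m$, the set $\{|U-E|\le1\}$ is an interval $[S_-,S_+]$. The real level $\{\mathcal M=E\}$ is the single regular curve $\vartheta=\pm\arccos(E-U(S))$ modulo $2\pi$. Since $\dot S=\sin\vartheta$, the orbit of $(0,S_-)$ passes through $(\pi,S_+)$ and reaches $(2\pi,S_-)$ at time
\[
\Pi_0(E,\mu)=2\int_{S_-}^{S_+}\frac{dS}{\sqrt{1-(E-U(S))^2}} .
\]

\begin{lemma}\label{lem:real}
There is $\mu_0\in(0,\mu_c)$ such that, at $(E,\mu)=(0,\mu_0)$,
\[
\partial_E\Pi_0=0,\qquad\partial_E^2\Pi_0>0,\qquad\partial_\mu\Pi_0\ne0 .
\]
Moreover, over one period of this orbit, $\vartheta$ has four turning points and total variation larger than $5\pi$.
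\end{lemma}

\begin{proof}
As $U$ is odd, $\Pi_0$ is even in $E$. At $E=0$, the function $U$ runs through the values $-1,m,-m,1$ on $[S_-,S_+]$. Hence, during the first half period, $\vartheta$ runs through
\[
0,\qquad\tfrac\pi2+\arcsin m,\qquad\tfrac\pi2-\arcsin m,\qquad\pi .
\]
The second half is symmetric. The total variation is $2\pi+8\arcsin m$, which tends to $6\pi$ as $\mu\to\mu_c$.

For $\mu$ near $\mu_c$, split the integral at $S=\pm2$. Note that $\sqrt{\mu_c}<2<2\sqrt{\mu_c}$, and that $S_\pm\to\pm2\sqrt{\mu_c}$ as $(E,\mu)\to(0,\mu_c)$. On the two outer pieces $U'$ does not vanish. The substitution $U-E=\sin\beta$ shows that their contribution is analytic near $(0,\mu_c)$.

The contribution of $[-2,2]$ at $E=0$ tends to $+\infty$ as $\mu\to\mu_c$ by Fatou's lemma, because the limiting integrand is not integrable at $\pm\sqrt{\mu_c}$. Its second derivative in $E$ is at least as large, since
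\[
\frac{d^2}{dw^2}(1-w^2)^{-1/2}=(1+2w^2)(1-w^2)^{-5/2}\ge(1-w^2)^{-1/2}.
\]
Thus both $\Pi_0(0,\mu)$ and $\partial_E^2\Pi_0(0,\mu)$ tend to $+\infty$. In particular $\partial_\mu\Pi_0(0,\mu)\neq0$ at points arbitrarily close to $\mu_c$. We take such a point for $\mu_0$.
\end{proof}

Now let $\HH$ satisfy \eqref{eq:relative}. On a fixed complex neighborhood of the orbit of Lemma \ref{lem:real}, it is $O(\kappa)$-close to $\mathcal M$. For small $\kappa$, the orbits $Z$ and their period $\Pi$ are therefore defined for $(E,\mu)$ in a fixed complex neighborhood of $(0,\mu_0)$ and $t$ in a fixed neighborhood of one real period. They are $O(\kappa)$-close to those of $\mathcal M$. The implicit function theorem gives $E_*(\mu)$, and we set $E_0=E_*(\mu_0)=O(\kappa)$. Assertions (b) and (c) follow from Lemma \ref{lem:real} and periodicity, since the unperturbed orbit is embedded. We call $Z(\cdot,E_0,\mu_0)$ the \emph{central orbit}.

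\subsection{Extension to complex time}

Fix an absolute constant $e_0>0$, small compared with the value of $1-m$ at $\mu_0$. Let
\[
\mathcal L=\{(\vartheta,S,\mu)\in\mathcal W_\ell:\ |\HH|\le e_0,\ |\mu-\mu_0|\le e_0,\ |\im\vartheta|\le\ell+\tfrac32\}.
\]
For small $\kappa$ and large $\ell$, inequality \eqref{eq:relative} shows that on $\mathcal L$
\[
|S|\le3e^{\ell/3},\qquad e^{|\im\vartheta|}\le C(1+|S|)^3 .
\]
Cauchy's estimate on a disc of radius $1+|S|$ gives $|\partial_S\HH-(S^2-\mu)|\le C\kappa(1+|S|)^2$. This bounds $|\nabla\HH|$ from below when $|S|$ is large. Where $|S|$ is bounded, so is $\im\vartheta$, and we use the fact that $0$ is not a critical value of $\mathcal M$. Thus, on $\mathcal L$,
\begin{equation}\label{eq:gradient}
|\nabla\HH|\ge1/C,\qquad\text{and the derivatives of $\HH$ of order at most $2$ are bounded by }e^{2\ell}.
\end{equation}
Here the gradient is taken in $(\vartheta,S)$.

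Let $h\ge1/C$ be the largest number such that the central orbit extends to $|\im t|<h$ with values in $\mathcal L$ and with $|\im\vartheta|<\ell$. On this strip $S$ is $\Pi$-periodic and bounded by $3e^{\ell/3}$, while its oscillation on $\R$ is at least $1$. The decay of its Fourier coefficients gives $h\le C\ell$.

By \eqref{eq:gradient} and local existence, the central orbit extends to $|\im t|<h+e^{-3\ell}$ with $|\im\vartheta|<\ell+1/4$. By maximality of $h$, periodicity and real symmetry, there is $t_*$ such that
\begin{equation}\label{eq:touch}
|\im t_*|=h,\qquad\im\vartheta(t_*)=\ell=\max_{|\im t|\le h}\im\vartheta(t).
\end{equation}

It remains to vary $(E,\mu)$. Gronwall's inequality would lose too much, so we use conservation of energy. Fix $t$ with $|\im t|<h+e^{-3\ell}$ and $|\re t|<e^\ell$. Move $(E,\mu)$ from $(E_0,\mu_0)$ along a segment with unit velocity $(E',\mu')$, for as long as the orbit over $[0,t]$ exists and satisfies $|\im\vartheta|\le\ell+1$. Let $W$ be the derivative of $Z$ with respect to this motion, and write
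\[
W=\eta X+\beta n,\qquad X=X_\HH,\qquad n=\overline{\nabla\HH}/|\nabla\HH|^2 .
\]
Differentiating $\HH(Z,\mu)=E$ gives $\beta=E'-\mu'\partial_\mu\HH$. By \eqref{eq:gradient}, the vector $\beta n$ and its derivative along $[0,t]$ are bounded by $e^{C\ell}$. The vector $X$ solves the homogeneous variational equation. Hence the terms containing $\eta$ itself cancel in the variational equation for $W$, and the derivative of $\eta$ along $[0,t]$ is bounded by $e^{C\ell}$. Since $W$ is bounded at time $0$ and $|t|\le2e^\ell$, we obtain $|W|\le e^{C\ell}$.

Consequently, for a suitable $d=e^{-C\ell}\le e^{-3\ell}$, the orbit moves by less than $1/2$ when $|E-E_0|<d$ and $|\mu-\mu_0|<d$. By continuity it exists for all these parameters. This proves that $Z$ is holomorphic on the stated domain, and gives (a).

\subsection{A disc covered exactly once}

We prove (d). Here $o(1)$ denotes a quantity that is small when $\kappa$ is small and $\ell_0$ is large. Let $\vartheta_*=\vartheta(t_*)$.

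For $|\vartheta-\vartheta_*|\le1/2$, divide the equation $\HH=E_0$ by $e^\ell$ and use the variable $e^{-\ell/3}S$. The result is an $o(1)$-perturbation of the equation obtained in the same way from $S^3/3+e^{-i\vartheta}/2=0$. By Rouch\'e's theorem, the level set consists of exactly three holomorphic sheets $S_0,S_1,S_2$ over this disc. Let $S_0$ be the sheet that contains $Z(t_*)$. With a suitable numbering of the other two, the velocity $\dot\vartheta=\partial_S\HH$ on the sheet $S_k$ is
\[
v_k(\vartheta)=v\,e^{4\pi ik/3}\,e^{-2i(\vartheta-\vartheta_*)/3}\,(1+o(1)),\qquad v=\dot\vartheta(t_*),
\]
and $|v|$ is comparable to $e^{2\ell/3}$. By \eqref{eq:touch}, the function $\im\vartheta$ has a maximum at $t_*$ along the horizontal line through $t_*$. Hence $v$ is real.

\medskip\noindent{\it\underline{Only one sheet is visited.}}
For $k=1,2$, the argument of $v_k$ is within $1/3+o(1)$ of $\pi/3$ or $2\pi/3$ modulo $\pi$. Therefore $|\im v_k|\ge|v_k|/2$. Suppose that a point $Z(t)$, with $|\im t|\le h$ and $|\vartheta(t)-\vartheta_*|\le1/10$, lies on one of these two sheets. Follow the orbit in real time, in the direction in which $\im\vartheta$ increases, until $\vartheta$ has traveled a length $3/10$. The orbit stays over the disc of radius $1/2$, and $\im\vartheta$ increases by at least $3/20$. It then exceeds $\ell$, which contradicts \eqref{eq:touch}. So all such points lie on $S_0$.

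\medskip\noindent{\it\underline{Existence of a preimage.}}
Let $\Delta=D(\vartheta_*-i/20,\,1/100)$. On the sheet $S_0$, time is given by
\[
\iota(\vartheta)=t_*+\int_{\vartheta_*}^\vartheta\frac{d\vartheta'}{v_0(\vartheta')}=t_*+\frac{\vartheta-\vartheta_*}{v}\,(1+\epsilon(\vartheta)),
\]
where $|\epsilon|\le1/10$ for $|\vartheta-\vartheta_*|\le1/10$. By \eqref{eq:touch}, the vector $-i/v$ points into the strip at $t_*$. Hence $\iota$ maps the segment from $\vartheta_*$ to any $\vartheta\in\Delta$, except for its initial point, into the open strip. By uniqueness of solutions, $Z(\iota(\vartheta))=(\vartheta,S_0(\vartheta))$. The distance from $\iota(\vartheta)$ to the boundary of the strip is at least $1/(50|v|)>d$. This preimage is simple because $v_0\ne0$.

\medskip\noindent{\it\underline{Uniqueness.}}
Suppose that $\vartheta\in\Delta$ has another preimage $t$ in the strip. Then $Z(t)$ lies on $S_0$, so $Z(t)=Z(\iota(\vartheta))$. Since the equation is autonomous, $\varpi=t-\iota(\vartheta)$ is a nonzero period of $Z$, on the intersection of the strip with its translate.

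If $\varpi$ is real, then $\vartheta$ is bounded on $\R$, which contradicts (b). If $\varpi$ is not real, then $Z$ extends by periodicity to $\C$, and $S$ becomes a bounded nonconstant entire function. This is impossible, and (d) is proved. \qed

\appendix
\section{Technical results}

\subsection{Averaging near a rational rotation}\label{app:averaging}

\begin{proof}[Proof of Lemma \ref{lem:averaging}]
We perform $q^3$ steps. Each step shrinks the two radii of the domain by $Cq^{-5}$, so the total loss is less than $1/(2q)$, and each Cauchy estimate costs a factor $q^C$.

Suppose that after $m$ steps the map has been conjugated to $R\circ\phi_{H^{(m)}}\circ e_m$, where $H^{(m)}$ is $R$-invariant, $e_m$ is exact symplectic, and
\[
|X_{H^{(m)}}|\le3\delta,\qquad|e_m-\id|\le\delta_m\le3^{-m}\delta .
\]
We start from $H^{(0)}=0$, $e_0=f$ and $\delta_0=\delta$.

Write $e_m=\id+(w_1,w_2)$. By exactness, the form
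\[
w_2\,d\theta-w_1\,ds+w_2\,dw_1=e_m^*(s\,d\theta)-s\,d\theta-d(sw_1)
\]
equals $-dP_m$ for a periodic function $P_m$, which we normalize by $P_m(0,0)=0$. Then $e_m=\id+X_{P_m}+O(q^C\delta_m^2)$. The function
\[
\chi=\frac1q\sum_{k=0}^{q-1}k\,P_m\circ R^k
\]
satisfies $\chi\circ R-\chi=P_m-[P_m]$ and $|X_\chi|\le2q\delta_m$. Conjugating by $\phi_\chi$ turns the map into
\[
R\circ\phi_{\chi\circ R}^{-1}\circ\phi_{H^{(m)}}\circ e_m\circ\phi_\chi .
\]
The differential of $\phi_{H^{(m)}}$ is $I+O(q^C\delta)$. Hence
\begin{align*}
\phi_{\chi\circ R}^{-1}\circ\phi_{H^{(m)}}\circ e_m\circ\phi_\chi
&=\phi_{H^{(m)}}+X_{P_m+\chi-\chi\circ R}+O(q^C\delta\delta_m)\\
&=\phi_{H^{(m)}+[P_m]}+O(q^C\delta\delta_m).
\end{align*}
We set $H^{(m+1)}=H^{(m)}+[P_m]$. The new error $e_{m+1}$ is exact symplectic, and we may take $\delta_{m+1}=q^C\delta\delta_m$. This is at most $\delta_m/3$ if $C_0$ is large. The bound on $X_{H^{(m+1)}}$ holds because $|X_{[P_k]}|\le2\delta_k$ for all $k\le m$.

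Let $H=H^{(q^3)}$, and let $\Psi$ be the composition of the maps $\phi_\chi$. The final error is at most $C3^{-q^3}\delta\le e^{-q^3}$, and $|\Psi-\id|\le Cq\delta$. Cauchy's estimate gives the bound on $D\Psi$. Moreover,
\[
|X_H-X_{H^{(1)}}|\le2\sum_{m\ge1}\delta_m\le q^C\delta^2,\qquad|X_{H^{(1)}}-X_{[P]}|\le\delta'+q^C\delta^2 .
\]
Since $p$ and $q$ are coprime, $R$-invariance means $1/q$-periodicity in $\theta$. All the operations preserve reality and holomorphic dependence on parameters.
\end{proof}

\subsection{Stability of a simply covered disc}

\begin{lemma}\label{lem:rouche}
Let $A\subset\C/\Z$ be open, let $g,\tilde g:A\to\C/\Z$ be holomorphic, and let $0<t<1/4$. Suppose that every point of $D(\zeta,t)$ has exactly one preimage under $g$, counted with multiplicity, and that $\dist(g,\tilde g)<t/4$ on $A$. Then every point of $D(\zeta,t/4)$ has exactly one preimage under $\tilde g$, counted with multiplicity, and this preimage belongs to $g^{-1}(D(\zeta,t))$.
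\end{lemma}

\begin{proof}
Let $\zeta'\in D(\zeta,t/4)$. Every solution of $\tilde g=\zeta'$ lies in $g^{-1}(D(\zeta,t/2))$. The inverse $g^{-1}$ is holomorphic on $D(\zeta,t)$. It remains to apply Rouch\'e's theorem to $\tilde g\circ g^{-1}(z)-\zeta'$ and $z-\zeta'$ on $D(\zeta,t/2)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} D.~V. Anosov and A.~B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. 23 (1970), 1--35.
\bibitem{Berger} P.~Berger, \emph{Analytic pseudo-rotations}, Ann. of Math. 199 (2024).
\bibitem{dCGM} D.~del-Castillo-Negrete, J.~M. Greene and P.~J. Morrison, \emph{Area preserving nontwist maps: periodic orbits and transition to chaos}, Physica D 91 (1996), 1--23.
\bibitem{DL} A.~Delshams and R.~de la Llave, \emph{KAM theory and a partial justification of Greene's criterion for nontwist maps}, SIAM J. Math. Anal. 31 (2000), 1235--1269.
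\bibitem{GL} V.~G. Gelfreich and V.~F. Lazutkin, \emph{Splitting of separatrices: perturbation theory and exponential smallness}, Russian Math. Surveys 56 (2001), 499--558.
\bibitem{GHL} A.~Gonz\'alez-Enr\'iquez, A.~Haro and R.~de la Llave, \emph{Singularity theory for non-twist KAM tori}, Mem. Amer. Math. Soc. 227 (2014).
\bibitem{Handel} M.~Handel, \emph{A pathological area preserving $C^\infty$ diffeomorphism of the plane}, Proc. Amer. Math. Soc. 86 (1982), 163--168.
\bibitem{Herman83} M.~R. Herman, \emph{Sur les courbes invariantes par les diff\'eomorphismes de l'anneau, Vol.~1}, Ast\'erisque 103--104 (1983).
\bibitem{HH} J.~E. Howard and S.~M. Hohs, \emph{Stochasticity and reconnection in Hamiltonian systems}, Phys. Rev. A 29 (1984), 418--421.
\bibitem{LX} Y.~Li and Y.~Xiao, \emph{Meandering curves of symplectic maps}, arXiv:2612.39933.
\bibitem{Neishtadt} A.~I. Neishtadt, \emph{The separation of motions in systems with rapidly rotating phase}, J. Appl. Math. Mech. 48 (1984), 133--139.
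\bibitem{Simo} C.~Sim\'o, \emph{Invariant curves of analytic perturbed nontwist area preserving maps}, Regul. Chaotic Dyn. 3 (1998), 180--195.
\bibitem{Wang} L.~Wang, \emph{Nondifferentiability on irrational invariant graphs of smooth area-preserving twist maps}, arXiv:2611.16294.
\end{thebibliography}

\end{document}
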